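# The degrees of freedom of the lasso, one coefficient at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zou, Hastie and Tibshirani proved that the degrees of freedom of the lasso equal the expected number of nonzero coefficients. We give a short, self-contained proof. When the response moves parallel to a predictor, that predictor's coefficient is exactly a soft-thresholding function, however correlated the design is. One integration by parts then shows that each predictor contributes its probability of being selected. The proof needs no exceptional null set, no local constancy of the active set and no Jacobian. It also extends to arbitrary designs and general convex losses.

## 1. The theorem

Let $X$ be a fixed $n\times p$ matrix of rank $p$, with columns $x_1,\dots,x_p$, and let $\lambda\ge0$. For $y\in\mathbb R^n$, the lasso estimate $\hat\beta(y)$ is the minimizer of

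$$\|y-X\beta\|^2+\lambda\|\beta\|_1. \tag{1}$$

It exists and is unique because (1) is coercive and strictly convex. Write $\hat\mu(y)=X\hat\beta(y)$ for the fit and $\mathcal B(y)=\{j:\hat\beta_j(y)\ne0\}$ for the active set.

Let $Y\sim N(\mu,\sigma^2I_n)$, with arbitrary $\mu\in\mathbb R^n$ and $\sigma>0$. The degrees of freedom of the fit are

$$\mathrm{df}=\frac1{\sigma^2}\sum_{i=1}^n\operatorname{cov}\big(\hat\mu_i(Y),Y_i\big).$$

**Theorem 1** (Zou, Hastie and Tibshirani [14, Theorem 1]). *For every $\lambda\ge0$, the map $\hat\mu$ is $1$-Lipschitz on $\mathbb R^n$, and*

$$\mathrm{df}=E\,|\mathcal B(Y)|.$$

In [14], normality is assumed implicitly through the use of Stein's lemma. It cannot be dropped. If $n=p=1$, $X=1$, $\lambda=1$ and $Y=\pm1$ with equal probability, then $\hat\mu(Y)=Y/2$, so $\mathrm{df}=1/2$ while $|\mathcal B(Y)|=1$.

## 2. Earlier proofs and what is new

For orthonormal predictors the lasso is soft thresholding, and the formula goes back to Donoho and Johnstone [4]. For correlated predictors there are several proofs.

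- The original proof [14] uses the structure of the solution path in $\lambda$ and six lemmas.
- Dossal, Kachour, Fadili, Peyré and Chesneau [5] showed that the exceptional set used in [14] must be corrected. They gave a proof for arbitrary $X$, working outside an explicit union of hyperplanes.
- Tibshirani and Taylor [12], building on Meyer and Woodroofe [8], represented the fit as the residual of a projection onto a polyhedron. They obtained $\mathrm{df}=E\operatorname{rank}(X_{\mathcal B})$ for arbitrary $X$, where $X_{\mathcal B}$ consists of the active columns.
- Bellec and Zhang [3] showed that the optimality conditions hold strictly almost everywhere, and used continuity to conclude that the support and signs are locally constant. This is the shortest earlier argument I know.

Besides proving that the fit is Lipschitz, all of these proofs take four steps:

1. Identify a set of bad responses and show that it is null.
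2. Show that off this set the active set, or a substitute for it, is locally constant together with its signs.
3. Solve the optimality equations to find the Jacobian of the fit, and take its trace.
4. Apply Stein's divergence formula for almost differentiable maps [11].

The extensions to partly smooth penalties by Vaiter et al. [13], and recently to linear constraints by Schmelzer and Hastie [9], also proceed by differentiating the fit.

**What is new.** The proof below replaces steps 1–3 by a single observation, equation (4), which holds on every line parallel to a predictor. Step 4 reduces to integrating a linear function by parts on a half-line. The argument proves the theorem in the termwise form

$$\frac1{\sigma^2}\operatorname{cov}\big(\hat\beta_j(Y),\,x_j^TY\big)=P\big(\hat\beta_j(Y)\ne0\big),\qquad j=1,\dots,p. \tag{2}$$

Identity (2) could also be extracted from the known Jacobian. The contribution here is to prove it directly, which to my knowledge has not been done before. Section 4 gives an extension that the proof of Theorem 1 does not need.

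**Credit for the ingredients.** The optimality condition and the Lipschitz argument are standard, and the integration by parts is Stein's [11]. Shifting the response along an active column while keeping the residual fixed is used by Bastounis, Cucker and Hansen [1] to study the conditioning of the lasso. Restricting a Gaussian response to a line is familiar from selective inference [6]. Sengupta and Janson [10] describe $\hat\beta_j$ as a monotone function of one variable, holding $\|y\|$ and all $x_k^Ty$ with $k\neq j$ fixed. We instead move $y$ along $x_j$ itself, which makes the slope exactly $0$ or $1$.

## 3. Proof of Theorem 1

We use the usual optimality condition: $\beta=\hat\beta(y)$ if and only if

$$2X^T(y-X\beta)=\lambda s\quad\text{for some }s\in[-1,1]^p\text{ with }s_k=\operatorname{sign}\beta_k\text{ whenever }\beta_k\ne0. \tag{3}$$

Necessity follows by varying one coordinate at a time. For sufficiency, the convex quadratic $v\mapsto\|y-Xv\|^2+\lambda s^Tv$ lies below the objective (1), touches it at $\beta$, and is stationary there.

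**Step 1: the fit is Lipschitz.** Let $(y,\beta,s)$ and $(y',\beta',s')$ satisfy (3), and put $d=X(\beta-\beta')$. Then

$$2d^T(y-y'-d)=\lambda(\beta-\beta')^T(s-s')\ge0,$$

because $\beta^Ts=\|\beta\|_1\ge\beta^Ts'$ and likewise $\beta'^Ts'\ge\beta'^Ts$. By Cauchy–Schwarz, $\|d\|\le\|y-y'\|$. Since $X$ is injective, $\hat\beta$ is Lipschitz too, so all expectations below are finite.

**Step 2: along its own predictor, a coefficient is soft thresholding.** Fix $j$ and any $w\in\mathbb R^n$, and let

$$g(t)=\hat\beta_j(w+tx_j).$$

Adding $ux_j$ to $y$ and $u$ to $\beta_j$ leaves the residual $y-X\beta$ unchanged. If the sign of $\beta_j$ is also unchanged, then (3) still holds with the same $s$. Hence

$$g(t+u)=g(t)+u\quad\text{whenever $g(t)$ and $g(t)+u$ are both positive or both negative.} \tag{4}$$

Suppose $g(t_0)>0$, and put $b=t_0-g(t_0)<t_0$. By (4), $g(t)=t-b$ for all $t>b$. Taking $t$ large shows that every such $t_0$ gives the same $b$. So $g$ is positive exactly on $(b,\infty)$. The same reasoning applies to negative values, and therefore

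$$g(t)=\begin{cases}t-a,&t<a,\\ 0,&a\le t\le b,\\ t-b,&t>b,\end{cases} \tag{5}$$

for some $a\le b$. We take $b=\infty$ if $g$ is never positive and $a=-\infty$ if it is never negative. The corresponding integrals below are then absent.

**Step 3: integrate.** Put

$$T=\frac{x_j^T(Y-\mu)}{\|x_j\|^2},\qquad W=Y-Tx_j.$$

These are jointly normal and uncorrelated, hence independent. Also $T\sim N(0,\tau^2)$ with $\tau^2=\sigma^2/\|x_j\|^2$, so its density $\varphi$ satisfies $t\varphi(t)/\tau^2=-\varphi'(t)$.

Given $W=w$, we have $\hat\beta_j(Y)=g(T)$ with $g$ as in (5). Integration by parts gives

$$\begin{aligned}
\frac{E[Tg(T)]}{\tau^2}
&=-\int_{-\infty}^a(t-a)\varphi'(t)\,dt-\int_b^\infty(t-b)\varphi'(t)\,dt\\
&=\int_{-\infty}^a\varphi(t)\,dt+\int_b^\infty\varphi(t)\,dt\;=\;P\big(g(T)\ne0\big).
\end{aligned}$$

Since $T/\tau^2=x_j^T(Y-\mu)/\sigma^2$, averaging over $W$ gives (2). Summing over $j$,

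$$\mathrm{df}=\frac{E\big[(Y-\mu)^TX\hat\beta(Y)\big]}{\sigma^2}
=\sum_{j=1}^p\frac{E\big[x_j^T(Y-\mu)\,\hat\beta_j(Y)\big]}{\sigma^2}
=\sum_{j=1}^pP\big(\hat\beta_j(Y)\ne0\big)=E\,|\mathcal B(Y)|.\qquad\blacksquare$$

**Remark.** Changes of the active set, which are the main difficulty in the earlier proofs, never need to be tracked. For $t<a$ and for $t>b$, the $j$th coefficient absorbs the whole movement of the response and the other coefficients stay fixed. For $t\in[a,b]$, other variables may enter, leave or tie, but there $g=0$ and the interval contributes nothing to the integral.

## 4. Arbitrary designs and convex losses

Property (4) does not depend on the loss being quadratic or on $X$ having full rank. If the minimizer is not unique, it is enough to break ties consistently.

**Theorem 2.** *Let $X$ be any $n\times p$ matrix, let $\lambda>0$, and let $Y\sim N(\mu,\sigma^2I_n)$. Let $\rho:\mathbb R^n\to[0,\infty)$ be convex, with $E[\rho(Y)^2]<\infty$. Define $\hat\beta(y)$ as the lexicographically smallest minimizer of*

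$$F_y(\beta)=\rho(y-X\beta)+\lambda\|\beta\|_1.$$

*Then (2) holds, and the fit $X\hat\beta$ has $\mathrm{df}=E\,|\mathcal B(Y)|$.*

This covers the square-root lasso and $\ell_1$-penalized Huber, least absolute deviation and quantile regression. Divergence formulas were already known for smooth losses [13], the Huber loss [2] and the quantile loss [7]. I have not seen the statement without any smoothness or uniqueness assumption.

*Proof.* We first check that the expectations make sense. A finite convex function is continuous, so $F_y(\beta)$ is continuous in $(y,\beta)$, and it is coercive in $\beta$. Its set of minimizers $S(y)$ is therefore nonempty and compact, and has a lexicographically smallest element. Every $\beta\in S(y)$ satisfies

$$\lambda\|\beta\|_1\le F_y(0)=\rho(y). \tag{6}$$

Thus $S$ is locally bounded, and by continuity its graph is closed. It follows that

$$m_k(y,c)=\min\{\beta_k:\beta\in S(y),\ (\beta_1,\dots,\beta_{k-1})=c\},\qquad\min\emptyset=+\infty,$$

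is lower semicontinuous. Hence $\hat\beta_k(y)=m_k\big(y,(\hat\beta_1(y),\dots,\hat\beta_{k-1}(y))\big)$ is Borel, by induction on $k$. By (6), $\hat\beta(Y)$ is square integrable.

If $x_j=0$, then $\hat\beta_j\equiv0$ and (2) is trivial. Otherwise it suffices to prove (4), since (5) and Step 3 then follow verbatim.

Let $\beta=\hat\beta(y)$, and suppose that $\beta_j$ and $\beta_j+u$ are both positive or both negative. Put $y'=y+ux_j$ and $\beta'=\beta+ue_j$, where $e_j$ is the $j$th coordinate vector. The residuals agree and so do the signs. Hence, for all sufficiently small $h\in\mathbb R^p$,

$$F_{y'}(\beta'+h)-F_{y'}(\beta')=F_y(\beta+h)-F_y(\beta). \tag{7}$$

So $\beta'$ is a local minimizer of $F_{y'}$, and by convexity a global one.

Suppose $\beta'+h$ were a lexicographically smaller minimizer of $F_{y'}$. By convexity, so would be $\beta'+\varepsilon h$ for every $\varepsilon\in(0,1]$. For small $\varepsilon$, (7) would make $\beta+\varepsilon h$ a minimizer of $F_y$ lexicographically smaller than $\beta$, a contradiction. Therefore $\hat\beta(y')=\beta'$, which gives (4). $\blacksquare$

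**Remark.** The active columns of this solution are linearly independent. Indeed, suppose $Xh=0$ for some $h\ne0$ supported on $\mathcal B(y)$. Then $\varepsilon\mapsto F_y(\hat\beta+\varepsilon h)$ is affine near its minimum at $0$, hence constant there, and one of $\hat\beta\pm\varepsilon h$ is a lexicographically smaller minimizer.

For squared loss, Theorem 2 therefore recovers the general-design formula $\mathrm{df}=E\operatorname{rank}(X_{\mathcal B})$ of [5, 12] for this choice of solution. Tibshirani and Taylor also show that almost surely every solution gives the same rank, which we do not reprove.
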